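\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\newtheorem{Theorem}{\bf Theorem}
\newtheorem{Lemma}[Theorem]{\bf Lemma}
\newtheorem{Proposition}[Theorem]{\bf Proposition}
\newtheorem{Corollary}[Theorem]{\bf Corollary}

\newcommand{\kk}{{\bf k}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\jx}{\,|\,}
\newcommand{\band}[1]{\draw[line width=9pt,black] #1;
  \draw[line width=8pt,black!20] #1;}
\newcommand{\bx}[2]{\node[draw,fill=white,minimum width=17pt,
  minimum height=13pt,inner sep=1pt] (B) at #1 {\small $#2$};
  \node[inner sep=0pt,anchor=south east] at (B.north west) {\scriptsize $*$};}

\begin{document}

\title[Hopf algebras and planar algebras of depth two]{A short proof of the
correspondence between Hopf algebras and planar algebras of depth two}
\author{Claude}
\date{Autonomous unpublished manuscript}

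\subjclass[2020]{Primary 16T05; Secondary 46L37}

\begin{abstract}
Kodiyalam and Sunder showed, by means of a presentation, that semisimple and
cosemisimple Hopf algebras over an algebraically closed field classify the
connected, irreducible, spherical, non-degenerate planar algebras of depth two
and non-zero modulus. We give a short proof that uses only the definition of a
planar algebra and standard facts about Hopf algebras. A spanning set is found
by reading a tangle from top to bottom, and the consistency of the relations
comes down to Schur orthogonality.
\end{abstract}

\maketitle

In what follows, $\kk$ is an algebraically closed field of any characteristic
and $\delta$ is a non-zero element of $\kk$. Kodiyalam and Sunder
\cite{KdySnd2} use generators and relations to attach a planar algebra
$P(H,\delta)$ to each semisimple and cosemisimple Hopf algebra $H$ whose
dimension equals $\delta^2$ in $\kk$. Their main result, which extends the
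Ocneanu--Szyma\'nski theorem \cite{Szy}, is that this produces each connected,
irreducible, spherical, non-degenerate planar algebra of modulus $\delta$ and
depth two exactly once. We give a simpler proof of it (Theorems
\ref{thm:props} and \ref{thm:bij}).

The original argument calls on Landau's theory of exchange relation planar
algebras \cite{Lnd}, both to bound dimensions and to show that the relations are
consistent. It also uses a lemma from \cite{KdyLndSnd} and, for the Hopf algebra
axioms, the proof of the main theorem of \cite{DasKdy}. We need none of these.
Dimensions are bounded by adding one cup, cap or box at a time. Consistency is
proved with a state sum in which every relation can be checked locally. In the
converse, one identity gives a normal form in all colours, from which the Hopf
algebra axioms are read off; non-degeneracy turns out to be automatic. The
duality theorem of \cite{KdySnd2} follows as a corollary.

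\section{Facts about Hopf algebras}

Let $H$ be a semisimple and cosemisimple Hopf algebra over $\kk$, of (finite)
dimension $n$, and write $\Delta(a)=a_1\otimes a_2$ with the summation
suppressed. Let $\phi\in H^*$ and $h\in H$ be the characters of the regular
representations of $H$ and $H^*$. As in \cite{KdySnd2}, we take the following
from \cite{LrsRdf} and \cite{TngGlk}: $n\neq0$ in $\kk$, $S^2=\id$, the form
$\phi(ab)$ is non-degenerate, and
\[
ah=\epsilon(a)h,\qquad a_1\phi(a_2)=\phi(a)1,\qquad \phi S=\phi,\qquad
\epsilon(h)=\phi(1)=\phi(h)=n.
\]
We also use that the left integrals of any finite-dimensional Hopf algebra form
a line, and that the algebra is semisimple exactly when the counit is non-zero
on this line \cite{LrsSwd}.

Let $\Irr$ contain one matrix representation $\rho:H\to M_{d_\rho}(\kk)$ from
each irreducible class, so that $\phi=\sum_\rho d_\rho\tr\rho$. The
orthogonality relations below go back to Larson \cite{Lrs}.

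\begin{Lemma}\label{lem:schur}
Let $\rho,\sigma\in\Irr$. Then $d_\rho\neq0$ in $\kk$, and
$\rho(h_1)_{ij}\,\sigma(Sh_2)_{kl}$ equals $n/d_\rho$ if $\rho=\sigma$, $i=l$
and $j=k$, and is zero otherwise.
\end{Lemma}

\begin{proof}
For a $d_\rho\times d_\sigma$ matrix $f$, put $\bar f=\rho(h_1)f\sigma(Sh_2)$.
Then
\[
\rho(a)\bar f=\rho(a_1h_1)\,f\,\sigma(S(a_2h_2))\,\sigma(a_3)=\bar f\sigma(a).
\]
By Schur's lemma, $\bar f=0$ if $\rho\ne\sigma$. If $\rho=\sigma$, then $\bar f$
is a scalar $c$, and $cd_\rho=\tr\big(f\rho((Sh_2)h_1)\big)=n\tr f$. Now let $f$
run over the matrix units.
\end{proof}

\section{Planar algebras, bands and combs}

Our conventions are those of \cite{KdySnd1} and \cite{KdySnd2}; the notion of a
planar algebra is due to Jones \cite{Jns1}. The $2k$ points of a $k$-box are
numbered clockwise from the $*$, the region just before the $*$ is white, and
$1_k$ is the unit of $P_k$. A planar algebra $P$ has {\em modulus} $\delta$ if
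an empty loop of either shading can be traded for the factor $\delta$. It is
{\em connected} if $\dim P_{0_\pm}=1$, {\em irreducible} if $\dim P_1=1$, and of
{\em depth two} if $P_3=P_2e_2P_2$, where $e_2\in P_3$ is the Jones idempotent.

In a connected planar algebra, closed networks have scalar values. It is {\em
spherical} if these are invariant under isotopy on $S^2$. For $x,y\in P_k$, let
$\langle x,y\rangle$ be the unnormalised picture trace of their product; in this
network, point $j$ of $x$ is joined to point $2k+1-j$ of $y$. The planar algebra
is {\em non-degenerate} if all these symmetric forms are.

We write $P_{p,q}$ for $P_{p+q}$ (for $P_{0_+}$, if $p=q=0$) when its elements
are drawn with the first $2p$ points on top and the other $2q$ at the bottom.
The left side is then white, and there are $p$ black {\em bands} above and $q$
below. From now on, $xy$ is $x$ stacked on top of $y$, and $x\jx y$ is $x$
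placed to the left of $y$. On $P_{1,1}=P_2$, stacking is the usual product, and
its unit $1$ is a plain band. The half-turn of $a\in P_2$ is denoted by $Ra$.
The {\em right closure} of $a$ is the element of $P_1$ obtained by joining its
two right-hand points.

For $k\geq0$, let $Y_k\in P_{1,k}$ be a single band that divides into $k$ {\em
teeth}, and let $Y_k^*\in P_{k,1}$ be the same picture upside down. Thus
$Y_1=1$, while $Y_0$ and $Y_0^*$ are two drawings of $1_1$. Put $Y=Y_2$ and
$E=Y_0Y_0^*\in P_2$; see Figure \ref{fig:bands}. By isotopy,
\begin{equation}\label{eq:graft}
Y_k(1\jx\cdots\jx Y_j\jx\cdots\jx1)=Y_{k+j-1}\qquad(k\geq1,\ j\geq0),
\end{equation}
whichever tooth $Y_j$ is attached to.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\filldraw[fill=black!20] (-.15,2)--(-.15,1) arc(180:360:.15)--(.15,2);
\node at (0,-.4) {$Y_0$};
\begin{scope}[xshift=1.5cm]
\filldraw[fill=black!20] (-.15,2)--(-.15,1.3) arc(180:360:.15)--(.15,2);
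\filldraw[fill=black!20] (-.15,0)--(-.15,.7) arc(180:0:.15)--(.15,0);
\node at (0,-.4) {$E$};
\end{scope}
\begin{scope}[xshift=3.3cm]
\band{(0,2)--(0,1.2) (-.45,0)--(-.45,.75) arc(180:0:.45)--(.45,0)}
\node at (0,-.4) {$Y$};
\end{scope}
\begin{scope}[xshift=6.3cm]
\band{(0,2)--(0,0) (-1,0)--(-1,1) arc(180:90:.4)--(.6,1.4) arc(90:0:.4)--(1,0)}
\bx{(-1,.55)}{a}\bx{(0,.55)}{b}\bx{(1,.55)}{c}
\node at (0,-.4) {$Y_3(a\jx b\jx c)$};
\end{scope}
\begin{scope}[xshift=9.6cm]
\band{(0,2)--(0,1.65) (0,0)--(0,.35)
  (-.4,.75)--(-.4,1.25) arc(180:0:.4)--(.4,.75) arc(360:180:.4)}
\bx{(-.4,1)}{a}
\node at (0,-.4) {$Y(a\jx1)Y^*$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Band pictures; the last contains the right closure of $a$}
\label{fig:bands}
\end{figure}

A {\em comb} is an element $Y_k(a^1\jx\cdots\jx a^k)$ with $a^i\in P_2$. Combs
define linear maps
\[
\Gamma_k:P_2^{\otimes k}\to P_{1,k}=P_{k+1},\qquad
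a^1\otimes\cdots\otimes a^k\mapsto Y_k(a^1\jx\cdots\jx a^k)\qquad(k\geq0).
\]
Since $\delta\,ae_2b$ is a rotation of $Y(Ra\jx b)$, {\em depth two means that
$\Gamma_2$ is onto}.

Combs are a variant of the tangles $X_k$ of \cite{KdySnd2} and $C_k$ of
\cite{KdySnd3}. The sphericality argument and the trace computation in the next
two lemmas are also adapted from \cite{KdySnd2}.

\begin{Lemma}\label{lem:conn}
An irreducible planar algebra with modulus $\delta$ is connected and spherical.
\end{Lemma}

\begin{proof}
Placing $x\in P_{0_\pm}$ beside a string gives $c1_1$ for some $c\in\kk$.
Closing the string on the side away from $x$ gives
$\delta x=c\delta1_{0_\pm}$. Also $1_{0_\pm}\neq0$, since placing it beside a
string gives $1_1\neq0$. Finally, moving a string of a network across the point
at infinity exchanges the left and right closures of some $c1_1\in P_1$, and
both have the value $c\delta$.
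\end{proof}

In such a planar algebra, we write the right closure of $a\in P_2$ as $t(a)1_1$.
Then $t$ is a trace, $t(1)=\delta$, $t(E)=1$ and $Y(a\jx1)Y^*=t(a)1$.

\begin{Lemma}\label{lem:pair}
Let $P$ be irreducible with modulus $\delta$. For $x=Y_k(a^1\jx\cdots\jx a^k)$
and $y=(b^1\jx\cdots\jx b^k)Y_k^*$,
\[
\delta^{-1}\langle x,y\rangle=t(xy)=t(a^1b^1)\cdots t(a^kb^k).
\]
Hence, if $t$ is a non-degenerate trace, every $\Gamma_k$ is injective. If in
addition every $\Gamma_k$ is onto, then $P$ is non-degenerate.
\end{Lemma}

\begin{proof}
The network $\langle x,y\rangle$ is obtained from
$xy=Y_k(a^1b^1\jx\cdots\jx a^kb^k)Y_k^*$ by joining its top band to its bottom
band round the right, so its value is $\delta t(xy)$. In this network the last
box is closed on its right, and may be replaced by $t(a^kb^k)$ times a string.
That string closes the previous box on its right, and so on. After $k$ steps one
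loop remains. The other assertions hold because a tensor power of a
non-degenerate form is non-degenerate.
\end{proof}

\section{The presentation of $P(H,\delta)$}

Let $H$ be as in \S1, with $n=\delta^2$ in $\kk$. The planar algebra
$P(H,\delta)$ is generated by $2$-boxes $[a]$, one for each $a\in H$, subject to
the following relations, where $a,b\in H$ and $\zeta\in\kk$.
\[
\begin{array}{ll@{\qquad}ll}
\text{(L)}&[\zeta a+b]=\zeta[a]+[b],&
\text{(M)}&\text{an empty loop of either shading is }\delta,\\[3pt]
\text{(U)}&[1_H]=1,&
\text{(I)}&[h]=\delta E,\\[3pt]
\text{(C)}&[a]Y_0=\epsilon(a)Y_0,&
\text{(T)}&\text{the right closure of }[a]\text{ is }\delta^{-1}\phi(a)1_1,\\[3pt]
\text{(A)}&R[a]=[Sa],&
\text{(E)}&[a]\,Y(1\jx[b])=Y([a_1]\jx[a_2b]).
\end{array}
\]
These are the relations of \cite[\S3]{KdySnd2}, redrawn with bands. (Rotating
the external box of a relation does not change the planar ideal it generates.)

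\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\band{(0,2.4)--(0,1.3) (-.5,0)--(-.5,.8) arc(180:0:.5)--(.5,0)}
\bx{(0,1.9)}{a}\bx{(.5,.45)}{b}
\node at (1.6,1.2) {$=$};
\begin{scope}[xshift=3.3cm]
\band{(0,2.4)--(0,1.3) (-.5,0)--(-.5,.8) arc(180:0:.5)--(.5,0)}
\bx{(-.5,.45)}{a_1}\bx{(.5,.45)}{a_2b}
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The relation (E)}
\end{figure}

Stacking (E) on top of $Y_0\jx1$ and using (C) gives $[a][b]=[ab]$. So
$a\mapsto[a]$ is an algebra homomorphism, and we shall mostly omit the brackets.
The case $b=1$ of (E) then reads
\begin{equation}\label{eq:split}
aY=Y(a_1\jx a_2).
\end{equation}

\section{Properties of $P(H,\delta)$}

In this section $P=P(H,\delta)$. We first bound $P$ from above, and then show
that it does not collapse.

\begin{Proposition}\label{prop:span}
For every $k\geq0$, the combs with labels in $H$ span $P_{1,k}$.
\end{Proposition}

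\begin{proof}
Draw a labelled tangle with one band above and $k$ below. As in \cite{Jns1}, use
an isotopy to make all boxes upright and to put the boxes and the local extrema
of the strings at different heights. The tangle is then the comb $Y_1$ followed
by layers $1\jx\cdots\jx f\jx\cdots\jx1$. Here $f$ is a box $b$, a maximum ($Y$
or $Y_0^*$, according to the shading) or a minimum ($Y^*$ or $Y_0$). So it is
enough to see that a comb followed by one layer is a linear combination of
combs.

If $f$ is $b$, $Y$ or $Y_0$, it is attached to a single tooth, labelled $a$ say.
That tooth becomes $ab$, $Y(a_1\jx a_2)$ or $\epsilon(a)Y_0$ respectively, and
\eqref{eq:graft} applies.

If $f=Y_0^*$, a new band begins. By \eqref{eq:graft} with $j=0$, we may grow a
stub $Y_0$ from the comb just above it. The stub and the new band form
$E=\delta^{-1}h$, so we have a comb with one more tooth.

If $f=Y^*$, it joins two adjacent teeth, labelled $a$ and $b$ say. By
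\eqref{eq:graft} they become one tooth carrying $Y(a\jx b)Y^*$. Since $S^2=\id$,
we have $a\otimes b=b_2(Sb_1)a\otimes b_3$. So \eqref{eq:split} and (T) give
\begin{equation}\label{eq:merge}
Y(a\jx b)Y^*=b_2\,Y\big((Sb_1)a\jx1\big)Y^*=\delta^{-1}\phi\big((Sb_1)a\big)\,b_2,
\end{equation}
which is a single box.
\end{proof}

The next proof starts, as do \cite{Lnd}, \cite{KdyLndSnd} and \cite{KdySnd2}, by
replacing each box with two labelled strings. In \cite{KdySnd2} every resulting
loop is then evaluated by $\delta^{-1}\phi$, and relation (I) needs a global
argument. We instead give all the loops around one white region a common
irreducible representation. The weights are those of two-dimensional lattice
field theory (see \cite{Sny}), and labelling regions in this way is in the
spirit of \cite{Jns2}.

\begin{Proposition}\label{prop:nonzero}
The element $1_1$ of $P$ is non-zero.
\end{Proposition}

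\begin{proof}
Let $N$ be a labelled $0_-$-tangle, so that its outer region is black. Replace
each box $a$, viewed upright, by two vertical strings, with a bead $a_1$ on the
left string and a bead $Sa_2$ on the right one. What remains is a family of
disjoint loops, each bounding exactly one white region. Travel round a loop $c$
keeping white on the right, that is, down the left string of a box and up the
right one. Let $w_c\in H$ be the product of the beads in the order met, with
$w_c=1$ if there are none. A {\em state} assigns some $\rho_W\in\Irr$ to each
white region $W$. Define
\[
\Lambda(N)=\sum_{\text{states}}\ \prod_W\Big(
(d_{\rho_W}/\delta)^{\chi(W)}\prod_{c\subset\partial W}\tr\rho_W(w_c)\Big),
\]
where $\chi$ is the Euler characteristic. This is multilinear in the beads, so
the suppressed summations make sense, and it does not depend on where we start
on each loop. We claim that $\Lambda$ is unchanged when a relation is applied
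inside $N$.

{\em Relations} (L), (U), (C), (A) {\em and} (E). The two sides give the same
strings, with the same products of beads along them. This is clear for (L) and
(U). For (C) and (A) it says that $a_1Sa_2=\epsilon(a)1$ and
$Sa_2\otimes a_1=(Sa)_1\otimes S((Sa)_2)$. For (E), listing the three strings
from left to right, it says that
\[
a_1\otimes b_1\otimes(Sb_2)(Sa_2)=a_1\otimes(Sa_2)a_3b_1\otimes S(a_4b_2).
\]

{\em Relations} (M) {\em and} (T). A white disc whose boundary carries $w$
contributes the factor $\sum_\rho(d_\rho/\delta)\tr\rho(w)=\delta^{-1}\phi(w)$.
Taking $w=Sa_2$ gives (T), because $a_1\phi(Sa_2)=\phi(a)1$. Taking $w=1$ gives
(M) for a loop with white inside. An empty loop with black inside punctures a
white region, and so contributes $(d_\rho/\delta)^{-1}d_\rho=\delta$ in every
state.

{\em Relation} (I). Let $N'$ be $N$ with one box $h$ replaced by $E$. The white
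part of $N'$ is that of $N$ with a strip glued in, joining the two sides of the
box. Whether or not these sides lie in the same region, the states of $N'$ are
the states of $N$ that have the same $\rho$ on both sides. The strip lowers the
Euler characteristic by one, which gives an extra factor $\delta/d_\rho$ in
$\Lambda(N')$.

Now expand all traces in matrix entries. In a state of $N$ with $\rho$ on the
left of the box and $\sigma$ on its right, the box contributes
$\rho(h_1)_{ij}\,\sigma(Sh_2)_{kl}$, where $i,j,k,l$ are the indices at its top
left, bottom left, bottom right and top right. By Lemma \ref{lem:schur}, this
vanishes unless $\rho=\sigma$, $i=l$ and $j=k$. These are exactly the conditions
imposed by $E$, and when they hold the contribution is
$n/d_\rho=\delta\cdot(\delta/d_\rho)$. Thus $\Lambda(N)=\delta\Lambda(N')$.

The claim shows that $\Lambda$ defines a linear functional on $P_{0_-}$. Its
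value on the left closure of $1_1$ is $\delta\neq0$.
\end{proof}

The two propositions give the first half of the main result.

\begin{Theorem}\label{thm:props}
Let $H$ be a semisimple and cosemisimple Hopf algebra whose dimension $n$ equals
$\delta^2$ in $\kk$. Then $P=P(H,\delta)$ is connected, irreducible, spherical
and non-degenerate, and has modulus $\delta$ and depth two. The map
$a\mapsto[a]$ is an algebra isomorphism of $H$ onto $P_2$, and every $\Gamma_k$
is bijective. In particular, $\dim P_k=n^{k-1}$ for $k\geq1$.
\end{Theorem}

\begin{proof}
Proposition \ref{prop:span} for $k=0$ and Proposition \ref{prop:nonzero} show
that $P$ is irreducible. It has modulus $\delta$ by (M), so it is connected and
spherical by Lemma \ref{lem:conn}. The map $H\to P_2$ is onto by Proposition
\ref{prop:span} for $k=1$. Since $t([a][b])=\delta^{-1}\phi(ab)$, it is also
injective, and $t$ is non-degenerate. By Proposition \ref{prop:span} and Lemma
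\ref{lem:pair}, every $\Gamma_k$ is bijective and $P$ is non-degenerate. The
case $k=2$ gives depth two.
\end{proof}

\section{Recovering the Hopf algebra}

Now let $P$ be any irreducible planar algebra with modulus $\delta$ and of depth
two. We assume neither non-degeneracy nor finite-dimensionality.

The next lemma is a pictorial form of the absorption property behind the
categorical reconstruction theorems of M\"uger \cite[\S6.3]{Mgr},
M\"uger--Tuset \cite{MgrTst} and, recently, Ghosh--Palcoux \cite{GhsPlc}. The
elements $u_i,v_i$ in its proof play the part of the depth two quasibases of
\cite{KdsSzl}. We shall not need to build a tensor category or to invoke Tannaka
duality.

\begin{Lemma}\label{lem:peel}
The space $P_2$ is finite-dimensional, the trace $t$ is non-degenerate, and
every $\Gamma_k$ is bijective.
\end{Lemma}

\begin{proof}
As $\Gamma_2$ is onto, $EY=\sum_iY(u_i\jx v_i)$ for finitely many
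$u_i,v_i\in P_2$. By \eqref{eq:graft},
\[
1\jx Y_0^*Y=Y(1\jx EY)=\sum_iY_3(1\jx u_i\jx v_i).
\]
Let $x\in P_{1,k}$ with $k\geq1$, and let $\tilde x$ be the same element drawn
in $P_{2,k-1}$. Then $x=(1\jx Y_0^*Y)(\tilde x\jx1)$, and so (Figure
\ref{fig:peel})
\begin{equation}\label{eq:peel}
x=\sum_iY(x_i\jx v_i),\qquad\text{where }x_i=Y(1\jx u_i)\,\tilde x\in P_{1,k-1}.
\end{equation}
Since $P_{1,0}=\kk Y_0$, induction on $k$ shows that $P_{1,k}$ is spanned by
combs with labels among the $v_i$. So every $\Gamma_k$ is onto, and $P_2$ is
finite-dimensional.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\band{(0,2.4)--(0,-.2) (1,-.2)--(1,1.1) arc(180:0:.5)--(2,-.2)}
\node[draw,fill=white,minimum width=1.6cm,minimum height=14pt] at (.5,.5)
  {$\tilde x$};
\node at (.52,-.05) {\small $\cdots$};
\node at (3.3,1) {$=\ \displaystyle\sum_i$};
\begin{scope}[xshift=4.6cm]
\band{(0,2.4)--(0,-.2) (0,2)--(1.6,2) arc(90:0:.4)--(2,-.2) (1,2)--(1,-.2)}
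\node[draw,fill=white,minimum width=1.6cm,minimum height=14pt] at (.5,.5)
  {$\tilde x$};
\node at (.52,-.05) {\small $\cdots$};
\bx{(1,1.3)}{u_i}\bx{(2,1.3)}{v_i}
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Splitting one tooth off $x$}
\label{fig:peel}
\end{figure}

For $x=a\in P_2$, sliding $u_i$ round the bend $Y^*Y_0$ gives
\[
x_i=Y(a\jx u_i)Y^*Y_0=Y(a\,Ru_i\jx1)Y^*Y_0=t(a\,Ru_i)\,Y_0.
\]
Thus \eqref{eq:peel} reads $a=\sum_it(a\,Ru_i)\,v_i$. Hence $t$ is
non-degenerate, and Lemma \ref{lem:pair} shows that every $\Gamma_k$ is
injective.
\end{proof}

We can therefore define $\Delta_k:P_2\to P_2^{\otimes k}$ by
$\Delta_k(a)=\Gamma_k^{-1}(aY_k)$. Put $\Delta=\Delta_2$, $\epsilon=\Delta_0$
and $S=R$, so that \eqref{eq:split}, (C) and (A) hold by definition. This way of
obtaining the structure maps comes from \cite{DasKdy}; having all the $\Delta_k$
at hand makes the axioms quick to check.

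\begin{Proposition}\label{prop:hopf}
With these maps, the algebra $H=P_2$ is a semisimple and cosemisimple Hopf
algebra. Its dimension equals $\delta^2$ in $\kk$, and $h=\delta E$,
$\phi=\delta t$.
\end{Proposition}

\begin{proof}
Regard an element of $H^{\otimes k}$ as a sum of rows of boxes, so that
$aY_k=Y_k\Delta_k(a)$. Then $abY_k=aY_k\Delta_k(b)=Y_k\Delta_k(a)\Delta_k(b)$,
and so $\Delta_k$ is a unital algebra homomorphism. Placing $a$ on top of
\eqref{eq:graft} gives
\[
(\Delta_j\otimes\id)\Delta=\Delta_{j+1}=(\id\otimes\Delta_j)\Delta.
\]
For $j=2$ this is coassociativity. For $j=0$ it is the counit axiom, since
$\Delta_1=\id$.

By irreducibility $Y_0^*a$ is a multiple of $Y_0^*$, and stacking it on $Y_0$
shows that the factor is $\epsilon(a)$. Sliding $a_1$ over the arch $Y_0^*Y$, we
get
\[
\epsilon(a)\,Y_0^*Y=Y_0^*aY=Y_0^*Y(a_1\jx a_2)=Y_0^*Y\big(1\jx(Sa_1)a_2\big).
\]
Straightening the arch gives $(Sa_1)a_2=\epsilon(a)1$. So $S$ is a left inverse
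of $\id$ in the finite-dimensional convolution algebra $\mathrm{End}(H)$, and
hence a two-sided one. Thus $H$ is a Hopf algebra.

By (C), $aE=\epsilon(a)E$, and $\epsilon(E)=\delta\neq0$; so $H$ is semisimple.
Next, \eqref{eq:split} and Lemma \ref{lem:pair} give
\begin{equation}\label{eq:adjoint}
t\big(x\,Y(a\jx b)Y^*\big)=t(x_1a)\,t(x_2b)\qquad(x,a,b\in H).
\end{equation}
For $b=1$ the left side is $t(x)t(a)$, whence $x_1t(x_2)=t(x)1$ by
non-degeneracy. So $t$ is a left integral of $H^*$ with $t(1)=\delta\neq0$, and
$H$ is cosemisimple. We normalise as in \cite{KdySnd2}. With $n=\dim H$,
uniqueness of integrals gives $h=(n/\delta)E$ and $\phi=(n/\delta)t$. Then
$n=\phi(h)=n^2/\delta^2$, so $n=\delta^2$.
\end{proof}

We can now prove the second half of the main result.

\begin{Theorem}\label{thm:bij}
The assignment $H\mapsto P(H,\delta)$ induces a bijection from the isomorphism
classes of semisimple and cosemisimple Hopf algebras with $\dim H=\delta^2$ in
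$\kk$ to the isomorphism classes of irreducible planar algebras with modulus
$\delta$ and of depth two. All these planar algebras are connected, spherical
and non-degenerate.
\end{Theorem}

\begin{proof}
Isomorphic Hopf algebras give the same presentation, so the map is well defined
by Theorem \ref{thm:props}.

It is injective. Indeed, the Hopf algebra structure on $P_2$ is defined in terms
of tangles, so isomorphic planar algebras give isomorphic Hopf algebras. For
$P=P(H,\delta)$ we recover $H$, because the algebra isomorphism $a\mapsto[a]$
preserves $\Delta$ by \eqref{eq:split}.

It is surjective. Given $P$, let $H=P_2$. Relations (L), (M), (U), (C) and (A)
hold in $P$ by hypothesis or by definition, (I) and (T) hold by Proposition
\ref{prop:hopf}, and (E) is \eqref{eq:split} stacked on $1\jx b$. So
$[a]\mapsto a$ extends to a morphism $P(H,\delta)\to P$. This commutes with the
maps $\Gamma_k$, which are bijective on both sides by Theorem \ref{thm:props}
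and Lemma \ref{lem:peel}. It is therefore bijective in every positive colour. It
is bijective in the colours $0_\pm$ by Lemma \ref{lem:conn}.

The last assertion now follows from Theorem \ref{thm:props}.
\end{proof}

\section{Duality}

The duality theorem of \cite{KdySnd2} was not needed above, but it can now be
obtained without checking any relations. For a tangle $T$, let $T^-$ be $T$ with
the shading reversed and each $*$ moved one step anticlockwise. The planar
algebra ${}^-P$ has the spaces of $P$, with $P_{0_+}$ and $P_{0_-}$
interchanged, and $T$ acts on it as $T^-$ acts on $P$. The Fourier transform
$F:H\to H^*$ is the bijection given by $F(a)(x)=\delta^{-1}\phi(ax)$.

\begin{Corollary}
There is an isomorphism ${}^-P(H,\delta)\to P(H^*,\delta)$ that acts on
$2$-boxes as $SF$.
\end{Corollary}

\begin{proof}
Put $P=P(H,\delta)$ and $Q={}^-P$; then $Q$ is irreducible with modulus
$\delta$. A picture of upright $2$-boxes in $Q$ is evaluated by giving it a
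clockwise quarter-turn and reading it in $P$. So the product of $Q_2$ is
$a\star b=Y(b\jx a)Y^*$, the trace $t$ of $Q$ is $\epsilon$, and the operation
$Y(a\jx b)Y^*$ of $Q$ is the product $ab$ of $H$. By \eqref{eq:merge},
\[
\epsilon(a\star b)=\delta^{-1}\phi((Sa)b)=(SFa)(b).
\]
This form is non-degenerate. So the map $\Gamma_2$ of $Q$ is injective by Lemma
\ref{lem:pair}, and it is onto because $\dim Q_3=n^2$. Thus $Q$ has depth two,
and the proof of Theorem \ref{thm:bij} identifies $Q$ with $P(Q_2,\delta)$.

Equation \eqref{eq:adjoint} for $Q$ says that $SF:Q_2\to H^*$ preserves the
coproduct. The same equation for $P$ says that $F(a\star b)=F(b)F(a)$, so $SF$
preserves the product. Hence $SF$ is an isomorphism of Hopf algebras.
\end{proof}

\end{document}
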